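\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\rem}[1]{\medskip\noindent\textbf{\textit{Remark #1.}}}
\allowdisplaybreaks

\begin{document}
\title{Integers with prime factors in arithmetic progressions:\\ uniform asymptotics and the bias for large $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the products $p_1\cdots p_k\le x$ of distinct primes from prescribed reduced classes $a_1,\dots,a_k$ modulo $q$. Meng did this for fixed $q$ and $k\ll\log\log x$. We obtain one asymptotic formula which is uniform in $k$, in $q$ and in the classes. It reaches the maximal order of $k$, and moduli as large as a small power of $x^{1/k}$. The bias changes character once $k/\log\log x$ is large. In particular, products of $k$ primes $\equiv3\bmod4$ are at least as numerous as products of $k$ primes $\equiv1\bmod4$, for all large $x$ and all $k\ge2$, if and only if the Riemann Hypothesis holds for $L(s,\chi_4)$.
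\end{abstract}

\section{Introduction and statement of results}

Let $q\ge3$, and let $\mathbf a=(a_1,\dots,a_k)$ be a multiset of reduced classes modulo $q$, in which the distinct classes $b_1,\dots,b_l$ occur $k_1,\dots,k_l$ times. Let $\mathcal A$ be the set of squarefree integers $p_1\cdots p_k$ with $p_i\equiv a_i\bmod q$, and let $M_k(x;\mathbf a)$ count its elements up to $x$. We write $M_k(x;a)$ when $\mathbf a=(a,\dots,a)$. Let $S_k(x)$ count all squarefree $n\le x$ that are coprime to $q$ and have $k$ prime factors.

Dummit, Granville and Kisilevsky \cite{DGK} discovered a large bias in these counts for $k=2$; see also Hough \cite{Hou}. Moree \cite{Mor} had found a related bias when the number of prime factors is unrestricted. Meng \cite{Meng} evaluated $M_k(x;\mathbf a)$ for fixed $q$ and $2\le k\ll\log\log x$. For a single class his result reads
\begin{align}
\frac{M_k(x;a)}{\phi(q)^{-k}S_k(x)}&=1+\frac{(k-1)(C(q,a)+o(1))}{\log\log x}&&(2\le k=o(\log\log x)),\label{meng1}\\
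\frac{M_k(x;a)}{\phi(q)^{-k}S_k(x)}&\sim\prod_{p\nmid q}\frac{1+A\phi(q)\one_{p\equiv a}/p}{1+A/p}&&(k\sim A\log\log x,\ A>0),\label{meng2}
\end{align}
where $C(q,a)=\sum_{\chi\ne\chi_0}\bar\chi(a)\sum_p\chi(p)/p$.

Analogous problems have been studied without the squarefree condition. For a fixed partition of the primes into unions of progressions, Delange \cite{Del} treated $k_j\ll\log\log x$, and Mangerel \cite{Man} treated $(\log\log x)^2\ll k_j\ll(\log x)^{2/3-\eps}$. With no congruence conditions, Hildebrand and Tenenbaum \cite{HT} reached $k\ll\log x/(\log\log x)^2$ by the saddle point method, and Kerner \cite{Ker} reached $k\le(1-\eps)\log x/\log\log x$.

In this paper $q$, $l$ and all the $k_j$ may vary with $x$. Put
\[
N=\min\mathcal A,\qquad h=\log(x/N),\qquad D(s)=\sum_{n\in\mathcal A}n^{-s}.
\]
On $(1,\infty)$ the function $-D'/D$ decreases from $\infty$ to $\log N$. So for $x>N$ we may define $\sigma>1$, $V$ and $\kappa$ by
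\[
-\frac{D'}{D}(\sigma)=\log x,\qquad V=(\log D)''(\sigma),\qquad \kappa=\frac{h^2}{V}.
\]
The $L$-functions modulo $q$ have at most one real zero $\beta\ge1-1/(13\log3q)$. Let $\cL_q=\log q+(1-\beta)^{-1}$, the second term being omitted if there is no such zero.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, as $(\log x)/\cL_q\to\infty$,
\begin{equation}\label{formula}
M_k(x;\mathbf a)=(1+o(1))\,\frac{x^\sigma D(\sigma)}{\sigma\log(x/N)}\cdot\frac{\kappa^\kappa e^{-\kappa}}{\Gamma(\kappa)}
\end{equation}
uniformly for all $q\ge3$, $k\ge1$ and $\mathbf a$ with
\begin{equation}\label{range}
x^{1/k}\ge q^{C},\qquad x\ge N\exp(k^{4/5}).
\end{equation}
For fixed $q$, the conditions \eqref{range} may be replaced by $x\ge N\exp(k^{1/9})$. The same statements hold for $S_k(x)$, with $\mathcal A$ replaced by the set which it counts.
\end{theorem}

\rem{1} The range \eqref{range} contains every $\mathbf a$ with $k\le c\log x/\log(q\log x)$. If $q$ is fixed and $K$ is the largest integer with $M_K(x;a)>0$, the theorem evaluates $M_k(x;a)$ for all $k\le K-K^{1/9}$.

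\rem{2} By Siegel's theorem, $(\log x)/\cL_q\to\infty$ when $q\le(\log x)^A$. According to the recent preprints \cite{OAI,Ban} there are no Landau--Siegel zeros, so that $\cL_q\asymp\log q$ and the condition is just $q=x^{o(1)}$. Our proofs do not use this.

\rem{3} Ideally \eqref{formula} would hold whenever $h/\log q\to\infty$, and we do not prove this. Our method would need primes below Linnik's bound to remove the first condition in \eqref{range}, and primes in shorter intervals to remove the second. For fixed $q$ and $k\ll\log\log x$, the error terms in \cite{Meng} are sharper than ours.

\subsection{The bias for large $k$}

In the remaining theorems $q$ is fixed, constants may depend on $q$, and
\[
r=k/\log\log x.
\]
We first continue the bias formulas of \cite{Meng} to unbounded $r$. The constants $C(q,a)$ no longer appear, and every single class ends up far below its expected share.

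\begin{theorem}\label{entropy}
i) Fix $\eps>0$. Let $x,r\to\infty$ with $k\le(\log x)^{1-\eps}$, and put $r_1=k/\log((\log x)/k)$. Then, uniformly in $\mathbf a$,
\[
\frac{M_k(x;\mathbf a)}{\phi(q)^{-k}\frac{k!}{k_1!\cdots k_l!}S_k(x)}=\exp\bigg\{-\frac{r_1}{\log r_1}\bigg(\sum_{j=1}^l\frac{k_j}{k}\log\frac{\phi(q)k_j}{k}+o(1)\bigg)\bigg\}.
\]
ii) There is $c>0$ such that, for every $a$ and all sufficiently large $x$ and $r$,
\[
M_k(x;a)\le\phi(q)^{-k}S_k(x)\exp(-cr/\log^2r).
\]
\end{theorem}

The race between two classes is then decided by zeros of $L$-functions. Let $\sq(a)$ be the number of square roots of $a$ modulo $q$. Let $B(\chi)=\sum_\varrho|\varrho|^{-2}$, summed over the nontrivial zeros of $L(s,\chi)$.

\begin{theorem}\label{race}
Assume the Generalized Riemann Hypothesis (GRH) modulo $q$, and suppose that
\begin{equation}\label{cond}
2(\sq(b)-\sq(a))>\sum_{\chi\ne\chi_0}|\chi(a)-\chi(b)|B(\chi).
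\end{equation}
Then there is $c>0$ such that $M_k(x;b)\le M_k(x;a)\exp(-c\sqrt r/\log r)$ for all sufficiently large $x$ and $r$. For $q=3,4,7$, condition \eqref{cond} holds whenever $b$ is a square and $a$ is not.
\end{theorem}

\rem{4} Since $C(7,2)\approx1.84$ and $C(7,6)\approx-0.95$ (see \cite{Meng}), the class $2\bmod7$ beats $6\bmod7$ when $k\ge2$ and $r$ is small. Under GRH this bias is reversed when $r$ is large.

\begin{theorem}\label{equiv}
Let $q=3$ or $4$, and let $\chi$ be the nonprincipal character modulo $q$. The Riemann Hypothesis for $L(s,\chi)$ holds if and only if there is $x_0$ such that
\[
M_k(x;-1)\ge M_k(x;1)\qquad\text{for all }x\ge x_0\text{ and all }k\ge2.
\]
\end{theorem}

The saddle point and the gamma factor in \eqref{formula} are modelled on \cite{HT}. However, we do not extract the $k_j$ by Cauchy integrals, which would give one error factor for each class. We condition on the $k_j$ and use negative association \cite{BBL}. Deducing a normal law from a zero-free region is a known idea (see \cite{LPRS}), and so is Chebyshev's device of removing a prime factor with a logarithmic weight. The mechanism behind Theorems \ref{race} and \ref{equiv}, that squares of primes outweigh the zeros in a smoothed race, goes back to Hardy and Littlewood \cite{HL} and Landau \cite{Lan}; see \cite{Suz} for recent variants.

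\section{Lemmas and Preparations}

Let $\cP_j$ be the set of primes $\equiv b_j\bmod q$, and let $d_j=1/\phi(q)$. For $S_k(x)$ take instead $l=1$, $\cP_1=\{p\nmid q\}$ and $d_1=1$. In both cases $M(x)$ denotes the counting function of $\mathcal A$.

Put $g_j(u)=d_j(1-\xi_je^{-(1-\beta)u})$, where $\xi_j$ is the value at $b_j$ of the real character belonging to $\beta$. If $\beta$ does not exist, or in the case of $S_k(x)$, put $g_j=d_j$. Since $1-\beta\gg1/q$, for $1\le u\le u'$ we have
\begin{equation}\label{g}
g_j(u)\gg q^{-2},\qquad |g_j'(u)|\le g_j(u)/u,\qquad g_j(u)\le2g_j(u').
\end{equation}

\begin{lem}\label{primes}
There is an absolute constant $C_0$ such that, for $u\ge C_0\log q$ and $e^{-u/8}\le w\le1$,
\[
\sum_{p\in\cP_j,\ u<\log p\le u+w}\frac1p\asymp\frac{wg_j(u)}{u}.
\]
The two sides are asymptotically equal as $u/\log q\to\infty$. For fixed $q$ and large $u$, the lower bound holds for $e^{-0.448u}\le w\le1$.
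\end{lem}

The first two assertions follow from Thorner and Zaman \cite[Theorem 1.1]{TZ}, because $7/8>32/37$. The last is the lower bound of Baker, Harman and Pintz \cite{BHP} for primes in progressions in $[t,t+t^\theta]$ with $\theta>11/20$; see also \cite[\S2]{MMS}.

Let $p_{j,i}$ be the $i$th prime of $\cP_j$, let $p_j^*=p_{j,k_j}$, and let $\Pi_j$ be the counting function of $\cP_j$. Lemma \ref{primes} and Chebyshev's bound give
\begin{equation}\label{ith}
\log p_{j,i}=\log(i\log3i)+O(\log q),\qquad \Pi_j(X)\sim\frac{Xg_j(\log X)}{\log X}\quad\Big(\frac{\log X}{\log q}\to\infty\Big).
\end{equation}

Write $\delta=\sigma-1$ and $\Lambda=1/\delta$. Choose $n\in\mathcal A$ at random with $\PP(n)=n^{-\sigma}/D(\sigma)$. Let $\PP_j$ be the corresponding law, with the same $\sigma$, when $k_j$ is replaced by $k_j-1$. Let $e_{j,i}$ be the $i$th elementary symmetric function of the numbers $p^{-\sigma}$, $p\in\cP_j$, so that $D(\sigma)=\prod_je_{j,k_j}$. For $p\in\cP_j$ define
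\[
z_j=y_j^\sigma=\frac{e_{j,k_j-1}}{e_{j,k_j}},\qquad \nu_p=z_jp^{-\sigma},\qquad \pi_p=\PP(p\mid n),\qquad \pi_p'=\PP_j(p\mid n).
\]
Then
\begin{equation}\label{remove}
\PP(np)=\nu_p\PP_j(n)\qquad(p\in\cP_j,\ p\nmid n).
\end{equation}
Monotonicity of a function of $n$ refers to divisibility. The next lemma and \eqref{level} hold for any $\sigma>1$.

\begin{lem}\label{NA}
i) An elementary symmetric function of degree at most $m$, in $m$ complex numbers with positive real parts, is nonzero.

ii) Let $f_i\ge0$ depend on disjoint sets of primes and be all increasing or all decreasing. Then $\EE\prod f_i\le\prod\EE f_i$. This also holds for $\PP_j$, and after conditioning on the presence or absence of given primes.

iii) If $f\ge0$ is increasing then $\EE_jf\le\EE f$. Moreover
\[
\pi_p=\nu_p(1-\pi_p'),\qquad \pi_p'\le\frac{\nu_p}{1+\nu_p}\le\pi_p\le\nu_p.
\]
\end{lem}

\begin{proof}
For i), the zeros of $\prod(X+w_i)$ have negative real parts. By the Gauss--Lucas theorem so do those of its derivatives of order at most $m$, which therefore do not vanish at $0$.

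Restrict any of the laws in ii) to finitely many primes. By i) and homogeneity, its generating polynomial has no zero with all variables in the upper half-plane. Such a law is negatively associated \cite[Theorem 4.9]{BBL}, which gives the inequality. The restriction is removed by taking limits.

For iii), let $f$ depend on finitely many primes and let $p\in\cP_j$ be large. By \eqref{remove} and ii), the $\PP_j$-mean of $f$ given $p\nmid n$ equals its $\PP$-mean given $p\mid n$, which is at most $\EE f$. Let $p\to\infty$, and use monotone convergence for general $f$. In particular $\pi_p'\le\pi_p$. Summing \eqref{remove} gives the identity, and the inequalities follow.
\end{proof}

We have $\sum_{p\in\cP_j}\pi_p=k_j$, and $\pi_p\ge1/2$ for $p\le y_j$. Also $\pi_p\le\min(1,(y_j/p)^\sigma)$. Hence
\begin{equation}\label{level}
y_j<p_{j,2k_j+1},\qquad k_j\ll\min(y_j,z_j)\log(2+\Lambda).
\end{equation}

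The variable $Y=\log(n/N)$ has mean $h$ and variance $V$. Put $\Phi(t)=\EE e^{itY}$, and write $\nu(G)=\sum_{p\in G}\nu_p$ for the mass of a set $G$ of primes.

\begin{lem}\label{decay}
Let $H>0$ and $T\ge1$. For some of the indices $j$, let $I_j=[u_j,u_j+H]$ be an interval such that $\nu_p\le1/16$ whenever $p\in\cP_j$ and $\log p\in I_j$. Suppose that $\{p\in\cP_j:\log p\in J\}$ has mass at least $\mu_j|J|/H$ for each interval $J\subset I_j$ with $|J|\ge H/(3T)$. Then, with an absolute $c>0$,
\[
|\Phi(t)|\le\exp\Big(-c\min(1,t^2H^2)\sum_j\mu_j\Big)\qquad(|t|\le T/H).
\]
\end{lem}

\begin{proof}
Let $t\ne0$ and $\theta=\min(1,|t|H)$. Among the $p\in\cP_j$ with $\log p\in I_j$, let $A$ and $B$ consist of those for which $|t|(\log p-u_j)$ lies modulo $2\pi$ in $[0,\theta/3]$ and in $[2\theta/3,\theta]$ respectively. Then $\mu'=\min(\nu(A),\nu(B))\gg\mu_j$.

Choose greedily $\max(1,\lfloor8\mu'\rfloor)$ disjoint blocks $G=A'\cup B'$, where $A'\subset A$ and $B'\subset B$ have masses in $[\min(\mu',1/16),1/8]$. Define $a_G\in[0,1/2]$ by $1-2a_G=|\sum_{p\in G}\nu_pp^{it}|/\nu(G)$. Squaring gives $a_G\gg\theta^2\nu(A')\nu(B')/\nu(G)^2$. Using the blocks from all $j$, we get
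\[
\sum_Ga_G\nu(G)\gg\theta^2\sum_j\mu_j.
\]

Let $X_G$ be the number of primes of $G$ dividing $n$. Given all the $X_G$ and the prime factors outside the blocks, the blocks are independent. By this, Cauchy--Schwarz and Lemma \ref{NA},
\begin{align*}
|\Phi(t)|^2&\le\Big(\EE\exp\Big(-\sum_Ga_G\one_{X_G=1}\Big)\Big)^2\le\prod_G\EE e^{-2a_G\one_{X_G\ge1}}\;\EE e^{2a_G\one_{X_G\ge2}}\\
&\le\exp\Big(-\sum_Ga_G\big(\PP(X_G\ge1)-4\PP(X_G\ge2)\big)\Big).
\end{align*}
Lemma \ref{NA} also gives $\nu(G)/2\le\EE X_G\le1/4$ and $\EE\binom{X_G}2\le\frac12(\EE X_G)^2$. So the last bracket is at least $\EE X_G-\frac52(\EE X_G)^2\gg\nu(G)$.
\end{proof}

Call a prime \emph{missing} if it divides $N$ but not $n$, and \emph{extra} if it divides $n$ but not $N$. Each $\cP_j$ contains equally many of the two kinds. Hence $Y$ is the sum of $\ell_p=|\log(p/p_j^*)|$ over the missing and extra primes. Let $\cG_R$ be the event that all of them have $\ell_p\le R$. Exchanging two primes shows that
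\begin{equation}\label{swap}
\PP(p\text{ is missing and }p'\text{ is extra})\le(p/p')^\sigma\qquad(p,p'\in\cP_j).
\end{equation}

\begin{lem}\label{LLT}
Consider a sequence of parameters with $H>0$, $\mu\to\infty$ and $R=\mu^{1/10}H$, such that
\begin{equation}\label{hyp1}
h\le\mu^{11/10}H,\qquad \EE Y^4\le\mu^{12}H^4,\qquad \PP(\cG_R^c)\le\mu^{-30}.
\end{equation}
Suppose that for each fixed $T$ we eventually have
\begin{equation}\label{hyp2}
|\Phi(t)|\le\exp(-\mu\min(1,t^2H^2))\qquad(|t|\le T/H).
\end{equation}
Then $\mu^{4/5}\ll\kappa\le\mu^{6/5}$. If $f$ is the indicator of a fixed bounded interval, or if $f(v)=e^{-v}\one_{v\ge0}$, then uniformly in $u$,
\[
\EE f\Big(\frac{u-Y}{H}\Big)=\frac{H}{\sqrt{2\pi V}}\Big(e^{-(u-h)^2/2V}\int_{\mathbb R}f+o(1)\Big).
\]
\end{lem}

\begin{proof}
Letting $t\to0$ in \eqref{hyp2} gives $V\ge2\mu H^2$, while \eqref{hyp1} gives $V\le\mu^6H^2$. By Cauchy--Schwarz, conditioning on $\cG_R$ changes the mean of $Y$ by $O(\mu^{-12}H)$ and its variance by $O(\mu^{-9}H^2)$.

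Let $|s|\le1/R$. Up to a nonzero factor, $\EE(e^{sY}\mid\cG_R)$ is a product of elementary symmetric functions of the numbers $(p/p_j^*)^{s-\sigma}$ with $\ell_p\le R$. So it is nonzero, by Lemma \ref{NA} i). Separating the missing and extra primes by Cauchy--Schwarz and applying Lemma \ref{NA} ii), we bound its modulus by $e^{O(h/R)}$. By the Borel--Carath\'eodory inequality, the $i$th Taylor coefficient of its logarithm is $O(hR^{i-1})$.

The case $i=2$ gives $V\ll hR$, and the bounds for $\kappa$ follow. For $|t|\le\mu^{-9/20}/H$ we have $hR^2|t|^3\le\mu^{-1/20}$, so
\[
\Phi(t)=(1+o(1))e^{iht-Vt^2/2}+O(\mu^{-30}).
\]
For the remaining $|t|\le T/H$ we have $|\Phi(t)|\le\exp(-\mu^{1/10})$. Therefore
\[
\int_{|t|\le T/H}\big|\Phi(t)-e^{iht-Vt^2/2}\big|\,dt=o(V^{-1/2}).
\]
Fourier inversion now proves the formula for each continuous integrable $f$ with compactly supported Fourier transform. The stated functions have majorants and minorants of this type which are arbitrarily close in $L^1$.
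\end{proof}

\section{Proof of theorems}

Define
\[
F(u)=\sigma\,\EE\big(e^{-\sigma(u-Y)}\one_{Y\le u}\big)=\frac{\sigma M(Ne^u)}{(Ne^u)^\sigma D(\sigma)}.
\]
This is the density of $Y$ plus an independent exponential variable of mean $1/\sigma$. Theorem \ref{main} asserts that
\begin{equation}\label{goal}
hF(h)\sim\kappa^\kappa e^{-\kappa}/\Gamma(\kappa).
\end{equation}
When $\kappa\to\infty$, this means $F(h)\sim(2\pi V)^{-1/2}$, by Stirling's formula.

It suffices to show that every admissible sequence of parameters has a subsequence satisfying \eqref{goal}. Let $c_0$ be a small absolute constant. If $q>k^{c_0}$ then $\log N\ll k\log q$ by \eqref{ith}, so $h\ge\frac12\log x$ when $C$ is large. If $q\le k^{c_0}$ then $\cL_q\ll k^{c_0}$, and $N$ is bounded if $k$ is. In either case $h/\cL_q\to\infty$. We may thus assume one of the following.
\begin{itemize}
\item[(I)] $k\to\infty$, $q\le k^{c_0}$ and $h\ll k\log q$.
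\item[(II)] Either $h/(k\log q)\to\infty$, or else $k\to\infty$, $q>k^{c_0}$ and $\frac12Ck\log q\le h\ll k\log q$.
\end{itemize}

\subsection{Theorem \ref{main} near the maximal order}\label{sI}

Assume (I). Let $\eta=1/8$, or $\eta=0.448$ when $q$ is fixed, so that $h\ge k^{1-2\eta+1/200}$. Write $A\lesssim B$ for $A\ll(q\log k)^{O(1)}B$. We take $c_0$ so small that each such factor below is at most $k^{1/1000}$. Let $k_1\ge k/q$ be the largest $k_j$. By \eqref{ith} and \eqref{level}, $p_j^*\lesssim k$ and $y_j\lesssim k$.

If $\Lambda\ge\log^2k$, the primes $p\in\cP_1$ with $\Lambda<\log p\le2\Lambda$ exceed $y_1$ and have $\ell_p\ge\Lambda/2$. They give $h\gg\Lambda z_1q^{-2}\gg k\Lambda/(q^3\log\Lambda)$. Hence always $\Lambda\lesssim1$, and so $y_1\gtrsim k$ by \eqref{level}. Put $H=1/\sigma$. Then $H\le\Lambda\lesssim H$.

If $\cG_R$ fails, some class contains a missing $p$ and an extra $p'>pe^R$. By \eqref{swap},
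\begin{equation}\label{tail}
\PP(\cG_R^c)\le\sum_{p\mid N}\big(e^{-\sigma R}+p\Lambda e^{-\delta R}\big)\ll k^3e^{-R/\Lambda}\qquad(R>0).
\end{equation}
Since $Y\le2kR$ on $\cG_R$, this gives $\EE Y^4\ll(k\Lambda\log k)^4$.

Let $R_0=\Lambda\log^2k$. If $R_0\le1$, there are $\lesssim1+kH$ primes with $\ell_p\le R_0$, so \eqref{tail} gives $h\lesssim H+kH^2$. If $R_0>1$, this bound follows from (I). As $H\le1$ and $h\ge k^{1/9}$, we conclude that
\[
h\lesssim kH^2,\qquad H\ge k^{-\eta+1/1000},\qquad Hy_1^\eta\to\infty.
\]

On $I_1=[\log y_1+3H,\log y_1+4H]$ we have $e^{-4}\le\nu_p\le e^{-3}$. By Lemma \ref{primes}, each subinterval $J$ with $|J|\gg H$ carries mass $\gtrsim k|J|$. So Lemma \ref{decay} gives \eqref{hyp2} with $\mu=kH/(q\log k)^{O(1)}\ge k^{1/2}$. The bounds above give \eqref{hyp1}. Lemma \ref{LLT}, with $f(v)=e^{-v}\one_{v\ge0}$ and $u=h$, proves \eqref{goal}.

\subsection{Removing a prime factor}

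Assume (II) from now until the end of \S\ref{sgamma}. Then $h/k\to\infty$. Put
\[
U_j=\log(k_j\log3k_j)+C_1\log q,
\]
with an absolute $C_1$ so large that $U_j-1\ge\max(C_0\log q,\,3+\log p_{j,2k_j+1})$. For $p\in\cP_j$ let $v_p=\max(0,\log p-U_j)$. By \eqref{level}, $\nu_p\le e^{-v_p}/16$ when $v_p>0$. Define
\[
Z=\sum_{p\mid n}v_p,\qquad W=Y-Z.
\]
By \eqref{ith},
\begin{equation}\label{W}
0\le W\le\sum_jk_jU_j-\log N\ll k\log q.
\end{equation}
We take $C$ so large that $W\le h/4$. Then $h\asymp\EE Z\asymp\sum_p\nu_pv_p$.

The primes of $\cP_j$ with $U_j-1<\log p\le U_j$ have mass at most $2k_j$. By Lemma \ref{primes} and \eqref{g}, those with $i<v_p\le i+1$ therefore have mass $O(k_je^{-\delta i})$. Thus $h\ll k(1+\Lambda)^2$, and $\Lambda\to\infty$. Now put
\[
\rho_j(v)=z_je^{-\delta(U_j+v)}\frac{g_j(U_j+v)}{U_j+v},\qquad m_j=\Lambda\rho_j(\Lambda),\qquad m=\sum_jm_j.
\]
Let $J\subset(0,\infty)$ be an interval with $|J|\ge1$. By Lemma \ref{primes}, the mass of $\{p\in\cP_j:v_p\in J\}$ is $\asymp\int_J\rho_j$, with asymptotic equality if $\inf J/\log q\to\infty$. From \eqref{g},
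\begin{equation}\label{rho}
v\rho_j(v)\ll m_j(1+\delta v)e^{-\delta v}\quad(v>0),\qquad \rho_j(v)\gg\delta m_j(\delta v)^{-2}e^{-\delta v}\quad(v\ge\Lambda).
\end{equation}
Consequently
\begin{equation}\label{size}
h\asymp m\Lambda,\qquad m\ll k,\qquad \Lambda\gg h/k\gg\log q.
\end{equation}

Under $\PP_j$ put $Y_j=\log(n/N)+U_j$ and $W_j=Y_j-Z$. If $p\in\cP_j$, $p\nmid n$ and $v_p>0$, then $Y(np)=Y_j+v_p$ and $W(np)=W_j$. In particular $0\le W_j\le h/4$.

Let $u\sim h$ and $h_0=\sqrt{h\log q}=o(h)$. The terms with $Y\le u-h_0$ contribute $O(e^{-h_0})$ to $F(u)$. In the other terms we insert the factor $\sum_{p\mid n}v_p/(u-W)=1+o(1)$. By \eqref{remove},
\begin{equation}\label{local}
F(u)=(1+o(1))\sum_j\EE_j\frac{K_j(u-Y_j)}{u-W_j}+O(e^{-h_0}),
\end{equation}
where
\[
K_j(v)=\sigma\sum_{\substack{p\in\cP_j,\ p\nmid n\\ v-h_0<v_p\le v}}\nu_pv_pe^{-\sigma(v-v_p)}.
\]
We have $K_j(v)=0$ for $v\le0$, and $K_j(v)\ll m_j$ by \eqref{rho}. We may assume that $m\to\infty$ or that $m$ is bounded.

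\subsection{Theorem \ref{main} when $m\to\infty$}\label{sgauss}

We apply Lemma \ref{LLT} with $H=\Lambda$. By \eqref{rho}, Lemma \ref{decay} with $I_j=[U_j+\Lambda,U_j+2\Lambda]$ gives \eqref{hyp2} with $\mu\asymp m$. By Lemma \ref{NA} and \eqref{rho},
\[
\EE e^{\delta Z/2}\le\exp\Big(\sum_p\nu_p(e^{\delta v_p/2}-1)\Big)\le e^{O(m)},
\]
so $\EE Y^4\ll(m\Lambda)^4$. Inserting $z_j\gg k_j/\log\Lambda$ in the definition of $m_j$, we find
\[
\log m\ge(1-o(1))\log k_j-O(\log q\Lambda).
\]
Hence $\log p_j^*\le U_j\ll\Lambda+\log m=o(R)$. So $\cG_R$ can fail only if some $p\mid n$ has $v_p>R/2$, which has probability $O(me^{-R/2\Lambda})$. This verifies \eqref{hyp1}. Therefore $\kappa\to\infty$, and for fixed $0<\eps<1$,
\begin{equation}\label{avg}
\frac{2}{\eps\Lambda}\int_{\eps\Lambda/2}^{\eps\Lambda}F(h\pm\Delta)\,d\Delta\sim\frac1{\sqrt{2\pi V}}.
\end{equation}

It remains to remove the average. Call $p$ \emph{large} if $v_p>\frac13\Lambda\log m$, and let $\omega^*(n)$ count the large prime factors of $n$. Let $M^*$ and $F^*$ be the parts of $M$ and $F$ with $\omega^*\ge1$. By \eqref{rho}, $\EE\omega^*\gg m^{3/5}$. Also $\EE_j\omega^*\ge\EE\omega^*-1$, because the numbers $\pi_p-\pi_p'\ge0$ have sum $1$ over $\cP_j$. Lemma \ref{NA} ii) now gives $\PP_j(\omega^*=0)\le e^{-\sqrt m}$. The argument for \eqref{local} then shows that
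\begin{equation}\label{small}
0\le F(u)-F^*(u)\ll me^{-\sqrt m}/h+e^{-h_0}=o(V^{-1/2})\qquad(u\sim h).
\end{equation}

Let $\Pi_j^*(X)$ count the large primes $p\le X$ in $\cP_j$ that do not divide $n$. With $n$ running over the support of $\PP_j$,
\[
M^*(t)=\sum_j\sum_n\frac{\Pi_j^*(t/n)}{1+\omega^*(n)}.
\]
Let $1\le\Delta\le\Lambda$ and $\Pi_j^*(X)>0$. Then $\log X>U_j+\frac13\Lambda\log m$, so \eqref{g}, \eqref{ith} and \eqref{size} give $\Pi_j(Xe^\Delta)-k_j\sim e^\Delta\Pi_j(X)$. If $n_j$ is the number of primes in $\cP_j$ that are not large, it follows that
\[
\Pi_j^*(Xe^\Delta)\ge\Pi_j(Xe^\Delta)-k_j-n_j\ge(1-o(1))e^\Delta(\Pi_j(X)-n_j)\ge(1-o(1))e^\Delta\Pi_j^*(X).
\]
Thus $F^*(u+\Delta)\ge(1-o(1))e^{-\delta\Delta}F^*(u)$ for all $u$. By \eqref{avg} and \eqref{small}, $\sqrt{2\pi V}F(h)$ lies between $e^{-\eps}-o(1)$ and $e^\eps+o(1)$. Letting $\eps\to0$ proves \eqref{goal}.

\subsection{Theorem \ref{main} when $m$ is bounded}\label{sgamma}

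Here $\Lambda\gg h$ and $U_j=o(h)$. Put $\lambda_j=d_jz_j$ and $\lambda=\sum_j\lambda_j$. Since $h/\cL_q\to\infty$, for fixed $\eps>0$ we have
\begin{equation}\label{gam}
v\rho_j(v)\sim\lambda_je^{-\delta v}\qquad(v\ge\eps h).
\end{equation}
All estimates in this subsection are uniform in $j$. By \eqref{gam}, $\lambda_j\asymp m_j$, and we may assume that $\lambda\to\lambda_0\in[0,\infty)$. For bounded $s\ge0$, \eqref{rho} and \eqref{gam} give
\begin{equation}\label{mom}
\sum_{p\in\cP_j}\nu_pv_pe^{-s\delta v_p}\sim\frac{\lambda_j\Lambda}{1+s},\qquad \sum_{p\in\cP_j}\nu_pv_p^2\sim\lambda_j\Lambda^2.
\end{equation}
The primes with $v_p<\eps h$ contribute a proportion $O(\eps)$ to these sums, and the others have $\nu_p=o(1)$. In particular $\EE Z\sim\lambda\Lambda$.

\medskip\noindent\emph{Step 1: $\EE W=o(h)$.} If $k\log q=o(h)$, use \eqref{W}. Otherwise $k,q\to\infty$, $h\asymp k\log q$ and $U_j\ll\log q$. By \eqref{size}, $\Lambda/\log q\ll k/\lambda$, so $\lambda\log(\Lambda/\log q)=o(k)$. In the case of $S_k(x)$ this suffices, since
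\[
\EE W\le\sum_p\nu_p\min(\log p,U_1)\ll\lambda\log q\,\log(\Lambda/\log q).
\]
For $M_k(x;\mathbf a)$, pair each missing $p$ with an extra $p'$ of the same class. There are at most $k$ pairs, and each contributes $\min(\log p',U_j)-\log p\ll\log q$ to $W$.

By the Brun--Titchmarsh inequality, the expected number of pairs with $p'>q^{1+\eps}$ is $\ll_\eps\lambda\log(\Lambda/\log q)=o(k)$. Since $p'=p+iq$ with $i\ge1$, \eqref{swap} bounds the expected number with $p\le q^{1-\eps}$ and $p'\le q^{1+\eps}$ by $O(kq^{-\eps}\log q)=o(k)$. Each remaining pair contributes at most $2\eps\log q$. This proves the claim.

It follows that $h\sim\lambda\Lambda$ and $\EE W^2=o(h^2)$. By Lemma \ref{NA} iii), $\EE_jW_j\le\EE W+U_j=o(h)$.

\medskip\noindent\emph{Step 2: $\EE Z-\EE_jZ=o(\Lambda)$.} Apply Lemma \ref{NA} iii) to both $\PP$ and $\PP_j$. There is $\tau_j\in[0,1]$, equal to $1$ if $k_j=1$, such that $\pi_p-\pi_p'=(\tau_j+o(1))\nu_p$ for $p\in\cP_j$ with $v_p\ge\eps h$. So $\EE Z-\EE_jZ=(\tau_j+o(1))\lambda_j\Lambda$. On the other hand,
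\[
1\ge\sum_{p\in\cP_j,\ \eps\Lambda<v_p\le\Lambda}(\pi_p-\pi_p')\ge e^{-1}\tau_j\lambda_j\log(1/\eps)-o(1)
\]
for every fixed $\eps$. Hence $\tau_j\lambda_j\to0$, as required.

\medskip\noindent\emph{Step 3: $\kappa\sim\lambda$.} Lemma \ref{NA} gives $\EE_j(\one_{p\mid n}Z)\le\nu_p(v_p+\EE Z)$. So by \eqref{remove}, \eqref{mom} and Step 2,
\[
\EE Z^2=\sum_j\sum_{p\in\cP_j}\nu_pv_p\,\EE_j\big(\one_{p\nmid n}(v_p+Z)\big)=\lambda\Lambda^2+(\EE Z)^2+o(\lambda\Lambda^2).
\]
With Step 1, this gives $V\sim\lambda\Lambda^2$ and $\kappa\sim\lambda$.

\medskip\noindent\emph{Step 4: the limit law.} Let $\psi(s)=\EE e^{-s\delta Z}$ for bounded $s\ge0$. Both $1-e^{-s\delta Z}$ and $s\delta Z+e^{-s\delta Z}$ are increasing. So Lemma \ref{NA} iii) and Step 2 give $\EE_je^{-s\delta Z}=\psi(s)+o(1)$. By \eqref{remove} and \eqref{mom},
\[
-\psi'(s)=\frac{\lambda}{1+s}\psi(s)+o(1),
\]
whence $\psi(s)\to(1+s)^{-\lambda_0}$. If $\lambda_0>0$, the law of $\delta Y_j$ under $\PP_j$ therefore tends to the gamma law of shape $\lambda_0$. If $\lambda_0=0$, then \eqref{rho} gives $\EE_j\min(Z,h)\ll h\lambda\log(1/\lambda)=o(h)$, so $Y_j/h\to0$ in probability.

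\medskip\noindent\emph{Step 5: conclusion.} Let $\eps h\le v\le h$ and $X=e^{U_j+v}$. Then $k_j=o(\Pi_j(X))$, and by \eqref{ith} and \eqref{gam},
\[
K_j(v)\sim vz_jX^{-\sigma}\Pi_j(X)\sim\lambda_je^{-\delta v}.
\]
By \eqref{level}, $\lambda\gg1/(q\log\Lambda)$. Hence $\Lambda\ll(hq)^2$ and $e^{-h_0}=o(\lambda/h)$. Now use \eqref{local} with $u=h$. If $\lambda_0>0$ we obtain
\[
hF(h)\to\lambda_0\int_0^{\lambda_0}e^{-(\lambda_0-t)}\,\frac{t^{\lambda_0-1}e^{-t}}{\Gamma(\lambda_0)}\,dt=\frac{\lambda_0^{\lambda_0}e^{-\lambda_0}}{\Gamma(\lambda_0)}.
\]
If $\lambda_0=0$ we obtain $hF(h)\sim\lambda$. In both cases \eqref{goal} follows from $\kappa\sim\lambda$. This completes the proof of Theorem \ref{main}. \qed

\subsection{Comparison of two counts}

From here on $q$ is fixed and $x,r\to\infty$.

\begin{lem}\label{rough}
For all $s>1$ we have $M(x)\le r^{O(1)}x^sD(s)/\log x$. If $h\ge k^{1/9}$, then
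\[
\log M(x)=\log\frac{x^\sigma D(\sigma)}{\log x}+O(\log r),\qquad \Lambda\le\log x.
\]
If $k\le(\log x)^{1-\eps}$, then $\Lambda\asymp_\eps(\log x)/r$.
\end{lem}

\begin{proof}
Suppose $h\ge k^{1/9}$. The case of \S\ref{sgamma} cannot occur, since there \eqref{level} gives $k\ll\log\Lambda\ll\log\log x$. In \S\ref{sI} and \S\ref{sgauss} we have $\Lambda\le\log x$, and $\sigma$, $h$, $\kappa$ lie between $1$ and $(\log x)^{O(1)}$. If $k>\sqrt{\log x}$ then $\log x\le r^3$, so the estimate follows from \eqref{formula}.

If $k\le(\log x)^{1-\eps}$, we are in \S\ref{sgauss}, with $h\sim\log x$, $\Lambda\gg(\log x)^\eps$, $U_j\ll\log\log x$ and $m_j\asymp z_j$. Then $k\ll m\log\Lambda$ by \eqref{level}, and the primes with $U_j<v_p\le\Lambda$ give $k\gg m\log\Lambda$. So $m\asymp r$. This gives $\kappa\le r^{O(1)}$ and the size of $\Lambda$, and again \eqref{formula} applies.

The first assertion follows because $\sigma$ minimizes $x^sD(s)$. If $0\le h<k^{1/9}$, then $\log x\le r^3$ and the trivial bound $M(x)\le x^sD(s)$ suffices.
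\end{proof}

\begin{lem}\label{compare}
Let $(p_i)$ and $(\tilde p_i)$ each list, in increasing order, either the primes of a reduced class or all primes not dividing $q$. Let $M(x)$ and $\tilde M(x)$ count the products up to $x$ of $k$ distinct terms. Let $\vartheta\ge1$ be fixed, and suppose that an increasing function $\psi$ satisfies
\[
\Sigma(n):=\sum_{i\le n}\log\frac{\tilde p_i}{\vartheta p_i}\ge\psi(n)\ge n^{1/3}
\]
for large $n$. Then, for some $c>0$ and all large $x$ and $r$,
\[
\tilde M(x)\le\vartheta^{-k}\exp\big(-\tfrac13\psi(\lfloor cr/\log r\rfloor)\big)M(x).
\]
\end{lem}

\begin{proof}
Let $h$, $\sigma$ and $D$ refer to $(p_i)$, and let $\tilde D$ be the Dirichlet series for $(\tilde p_i)$. We may assume $\tilde M(x)>0$. Then $h\ge\Sigma(k)\ge k^{1/3}$, so Lemma \ref{rough} gives $\tilde M(x)/M(x)\le r^{O(1)}\tilde D(\sigma)/D(\sigma)$.

Let $\tilde\pi_i$ be the probability that $\tilde p_i\mid n$ in the model for $(\tilde p_i)$ with this $\sigma$. Exchanging primes shows that $\tilde\pi_i$ decreases. By \eqref{level} and $\Lambda\le\log x$, we have $\tilde\pi_i\ge1/2$ for $i\le i_0=\lfloor cr/\log r\rfloor$. Jensen's inequality and partial summation give
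\[
\log\frac{D(\sigma)}{\vartheta^{k\sigma}\tilde D(\sigma)}\ge\sigma\sum_i\tilde\pi_i\log\frac{\tilde p_i}{\vartheta p_i}=\sigma\sum_i(\tilde\pi_i-\tilde\pi_{i+1})\Sigma(i)\ge\tfrac12\psi(i_0)-O(1).
\]
Since $\log r=o(\psi(i_0))$, the lemma follows.
\end{proof}

\subsection{Proof of Theorems \ref{entropy}, \ref{race} and \ref{equiv}}

\begin{proof}[Proof of Theorem \ref{entropy}]
For ii), let $(p_i)$ be the primes not dividing $q$, let $(\tilde p_i)$ be those $\equiv a$, and let $\vartheta=\phi(q)$. The prime number theorem for progressions gives $\log(\tilde p_i/\vartheta p_i)\sim\log\vartheta/\log i$. Apply Lemma \ref{compare} with $\psi(n)=cn/\log n$.

For i), let $D_0$ be the Dirichlet series for $S_k$, and put $Q=\log((\log x)/k)$, so that $r_1=k/Q\asymp r$. By Lemma \ref{rough}, up to factors $r^{O(1)}$, the ratio $M_k(x;\mathbf a)/S_k(x)$ lies between the values of $D/D_0$ at the two saddle points. So it suffices to evaluate $D(s)/D_0(s)$ at $s=1+1/\Lambda$ with $\log\Lambda\sim Q$.

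Let $\cP$ be one of the sets of primes involved, of density $d$. Let $e_i$ be the elementary symmetric functions of its $p^{-s}$. Put $w_0=0$, $w_i=e_{i-1}/e_i$ and $G(w)=\sum_{p\in\cP}(w+p^s)^{-1}$. Summing the identity in Lemma \ref{NA} iii) and using the inequalities there, we get
\[
G(w_i)\le i/w_i\le G(w_{i-1}).
\]
By \eqref{level}, $w_i\le k^2$ for $i\le k$. For $0\le w\le k^2$, the prime number theorem gives
\[
G(w)=d\big(\log\Lambda-\gamma-\log\log(w+3)\big)+O\big(\log^{-2}(w+3)\big).
\]
Indeed this holds for $\sum_{p>w}p^{-s}$, and for large $w$ the corrections from $p\le w$ and $p>w$ are $\pm d\log2/\log w+O(\log^{-2}w)$. Hence $G(w_i)\sim dQ$ and $w_i\sim i/(dQ)$. Telescoping gives $n!\,e_n\sim\prod_{i\le n}G(w_i)$ for $n\le k$.

Put $Q_0=\log\Lambda-\gamma-\log\log r_1\sim Q$. For $k/\log^2r_1\le i\le k$,
\[
\log\frac{G(w_i)}{dQ_0}=-\frac{(1+o(1))\log(i/dk)+o(1)}{Q\log r_1}.
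\]
For smaller $i$ the left side is $O(Q^{-1}\log\log r_1)$. Summing over $i\le n$, we obtain
\[
\log\frac{n!\,e_n}{(dQ_0)^n}=-\frac{n\log(n/dk)-n+o(k)}{Q\log r_1}.
\]
Add these formulas for $n=k_j$, $d=1/\phi(q)$, and subtract the one for $n=k$, $d=1$. This gives i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{race}]
With $\epsilon_p=\one_{p\equiv a}-\one_{p\equiv b}$, define
\[
\Theta(t)=\sum_{p\le t}\epsilon_p\log p\,\log\frac tp,\qquad \Psi(t)=\sum_{p\le t}\epsilon_p\log\frac tp.
\]
One checks, prime by prime, that
\begin{equation}\label{ThPs}
\Psi(e^T)=\frac{\Theta(e^T)}T+2T\int_0^T\Theta(e^w)\frac{dw}{w^3}.
\end{equation}
The explicit formula, after removal of the prime powers, gives
\[
\phi(q)\Theta(t)=2(\sq(b)-\sq(a))\sqrt t-\sum_{\chi\ne\chi_0}(\bar\chi(a)-\bar\chi(b))\sum_\varrho\frac{t^\varrho}{\varrho^2}+o(\sqrt t).
\]
By GRH and \eqref{cond}, $\Theta(t)\gg\sqrt t$ for large $t$. Hence $\Psi(t)\gg\sqrt t/\log t$ for large $t$.

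Let $(p_i)$ and $(\tilde p_i)$ be the primes $\equiv a$ and $\equiv b$. Then
\[
\sum_{i\le n}\log\frac{\tilde p_i}{p_i}=\sum_{i\le n}\log\frac{p_n}{p_i}-\sum_{i\le n}\log\frac{p_n}{\tilde p_i}\ge\Psi(p_n)\gg\sqrt{n/\log n}.
\]
Lemma \ref{compare} with $\vartheta=1$ gives the stated inequality.

It remains to check \eqref{cond} for $q=3,4,7$. Under GRH, $B(\chi)=2\sum_\varrho\Re(1/\varrho)$, which is evaluated by the Hadamard product \cite[\S10.2]{MV}. For $q=3,4$ we get
\[
B(\chi)=\gamma+\log\frac{4\pi}q-2\frac{L'}L(0,\chi).
\]
By Lerch's formula, $(L'/L)(0,\chi)$ equals $3\log\frac{\Gamma(1/3)}{\Gamma(2/3)}-\log3=0.948\ldots$ for $q=3$, and $2\log\frac{\Gamma(1/4)}{\Gamma(3/4)}-\log4=0.783\ldots$ for $q=4$. In both cases $B(\chi)<1/6$. For $q=7$ we get
\[
\sum_{\chi\ne\chi_0}B(\chi)=5\log\frac7\pi-7\gamma-4\log2+2\gamma_7<1.4.
\]
Here $\gamma_7=\gamma+\sum_{\chi\ne\chi_0}(L'/L)(1,\chi)=2.087\ldots$ is the Euler--Kronecker constant tabulated in \cite{FLM}. In all three cases the left side of \eqref{cond} is $4$ and the right side is less than $2.8$.
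\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Take $a=-1$ and $b=1$, so that $\epsilon_p=-\chi(p)$. By \eqref{meng2}, if $r\to A\in(0,\infty)$ then $M_k(x;-1)/M_k(x;1)\to e^{f(2A)}$, where
\begin{equation}\label{f}
f(z)=-\sum_p\chi(p)\log\Big(1+\frac zp\Big)=\int_1^\infty\Psi(t)\frac{z\,dt}{(t+z)^2}.
\end{equation}
The second equality follows by partial summation.

Assume the Riemann Hypothesis for $L(s,\chi)$. We claim that $\Theta(t)\ge0$ for all $t\ge1$. Subtracting the explicit formula at $1$ from the one at $t$, and using the numerical values above, we have
\begin{align*}
-\sum_{p^i\le t}\chi(p^i)\log p\,\log\frac t{p^i}&=\sum_\varrho\frac{t^\varrho-1}{\varrho^2}+\frac{L'}L(0,\chi)\log t-\sum_{n\ge1\text{ odd}}\frac{1-t^{-n}}{n^2}\\
&\ge\frac34\log t-\frac{\sqrt t}6-1.41.
\end{align*}
The last expression is concave in $\sqrt t$ and positive at $t=25$ and $t=100$. To obtain $\Theta(t)$ we add back the terms with $i\ge2$. For each $p$ their sum is nonnegative, and it is at least $\log4\log p$ if $5\le p\le\sqrt t/2$. This proves the claim on $[25,100]$. Since $\sum_{p\le w}\log p\ge w/3$ for $w\ge3$, it also gives
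\[
\Theta(t)\ge0.064\sqrt t+\tfrac34\log t-3.9>0\qquad(t\ge100).
\]
On $[1,25]$ the function $\Theta$ is nondecreasing, except on $[5,7]$ and $[17,19]$ when $q=4$. In that case $\Theta(7)>0.3$ and $\Theta(19)>1.8$. The claim follows.

By \eqref{ThPs} and \eqref{f}, $f(z)>0$ for all $z>0$. Suppose that the asserted inequality fails along a sequence with $x\to\infty$. We may assume that $r\to A\in[0,\infty]$. The case $A=0$ contradicts \eqref{meng1}, since $C(q,-1)=-C(q,1)$ is $0.641\ldots$ for $q=3$ and $0.334\ldots$ for $q=4$ (see \cite{Meng}). The case $0<A<\infty$ contradicts $f(2A)>0$. The case $A=\infty$ contradicts Theorem \ref{race}, whose proof uses GRH only for nonprincipal characters.

Conversely, assume the inequality. Then $f(z)\ge0$ for all $z>0$. Put $P(s)=\sum_p\chi(p)p^{-s}$. The partial sums of the series in \eqref{f} are $O(z)$, by partial summation. So for $1<\Re s<2$ we may integrate termwise:
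\[
-\int_1^\infty f(z)\frac{dz}{z^{s+1}}=\frac{\pi P(s)}{s\sin\pi s}+\sum_{n\ge1}\frac{(-1)^nP(n)}{n(n-s)}.
\]
The function $P(s)-\log L(s,\chi)$ extends holomorphically to $\Re s>1/2$, and $L(s,\chi)>0$ for $s>0$. The poles at $s=1$ cancel. So the right side is regular along the real segment $(1/2,2)$. By Landau's theorem \cite[Lemma 15.1]{MV}, the integral is holomorphic for $\Re s>1/2$. Hence $\log L(s,\chi)$ is holomorphic there, and $L(s,\chi)$ has no zero with $\Re s>1/2$.
\end{proof}

\end{document}
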